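# Dissipative Chaotic Quantum Maps at Arbitrarily Weak Damping: Wigner Propagator, Invariant State and Correlation Functions

Claude

*Autonomous unpublished manuscript*

I show that the classical description of the invariant state of a dissipative quantum map needs no minimal amount of dissipation. For the dissipative kicked top and for damped maps of the torus, entropy production forces the invariant state to be smooth on the scale $\sqrt\hbar$, however weak the damping. Its Wigner function is then propagated classically, in trace norm, for a number of steps that grows as a power of $1/\hbar$. The same holds for every initial state at most late times. For damped Anosov maps the invariant state is unique, and its expectation values and correlation functions approach those of the Sinai–Ruelle–Bowen (SRB) measure uniformly in the damping strength. The threshold at which this state separates from the infinite-temperature state is a damping of order $|\ln\hbar|^{-1/2}$.

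## I. Introduction

Braun [1] derived, by saddle point approximation, that the Wigner propagator of a dissipative kicked top reduces to the Frobenius–Perron operator as $\hbar\sim1/J\to0$. He concluded that the invariant state is a smoothed classical attractor. His statement assumes a damping strength $\tau>1/J$, a smooth Wigner function, and times short of the Ehrenfest time $\sim\ln J$. The invariant state is reached only after that time, so its smoothness, and with it the conclusion, remained unproved.

Here I prove the smoothness and obtain the correspondence for polynomially long times, with errors that are uniform as $\tau\to0$. The damping may be $J^{-10}$ or $e^{-J}$. The mechanism is a balance of entropy. Fine structure in the state produces entropy, and contraction of phase space removes it. Both rates are proportional to $\tau$, so $\tau$ cancels in the long run. A state without fine structure is almost unchanged by additional noise. One may therefore insert much more noise than the environment supplies, and the dynamics with this noise is classical.

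The strongest rigorous results I know concern Lindblad equations in flat phase space with diffusion constant $D$, which here is $D\sim\tau/J$. Hernández, Ranard and Riedel [2] proved correspondence far beyond the Ehrenfest time for $D\gg\hbar^{4/3}$, that is $\tau\gg J^{-1/3}$. Related estimates are due to Galkowski, Huang and Zworski [3], Li [4] and, for subelliptic diffusion, Smith [5]. The exponent $4/3$ is optimal for the transient evolution of a coherent state [6]. I show that there is no such threshold for invariant states or at typical late times. The price is a smaller power of $\hbar$ in the error. Noisy torus maps without friction, for which the maximally mixed state is automatically invariant, were studied in [7,8]. Nearly equal occupation of chaotic Floquet states at weak coupling to a bath was observed numerically in [9].

The entropy inequality used below is of the type in [10,11]. Its classical counterpart is the Fisher information bound for stationary diffusions [12]. As far as I know, its use to remove the lower bound on the damping is new.

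Section II defines the maps. Section III states and proves the main result. Section IV draws the consequences for the spectrum, expectation values, the invariant state and correlation functions, and Section V concludes.

## II. Dissipative quantum maps

The maps act on density matrices of dimension $d=2J$ by

$$\rho(n+1)=P\rho(n)=e^{\tau\Lambda}\big(F\rho(n)F^\dagger\big),\qquad 
\Lambda\rho=J\sum_\nu\Big(L_\nu\rho L_\nu^\dagger-\tfrac12\{L_\nu^\dagger L_\nu,\rho\}\Big).\tag{2.1}$$

Throughout, $J$ is large and $0<\tau\le\tau_0$ with $\tau_0$ fixed. Positive constants $C,c$ depend on the model and on $\tau_0$, but **never on $J$, $\tau$, the state or the time**. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Phase space has total area one.

**The kicked top.** This is the model of [1]. For spin $j$ and $J=j+\frac12$,

$$F=e^{-ikJ_3^2/2J}e^{-i\beta J_2},\qquad L=J_-/J .$$

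I assume only that $\sin\beta\neq0$. Phase space is the unit sphere, with coordinates $x_a$ and rotation vector fields $V_a$. The classical counterpart of $L$ is $\xi+i\eta$ with $\xi=x_1$, $\eta=-x_2$. Put $V_\xi=V_1$ and $V_\eta=-V_2$. The area preserving map $f_0$ is the rotation followed by the torsion.

**Torus maps.** Let $J$ be an integer. The unitary Weyl operators $T_{\mathbf n}$, $\mathbf n\in\mathbb Z^2$, obey

$$T_{\mathbf n}T_{\mathbf l}=e^{i\pi(n_1l_2-n_2l_1)/d}\,T_{\mathbf n+\mathbf l},\qquad T_{d\mathbf l}=1 .$$

Functions on $\mathbb R^2/\mathbb Z^2$ are quantized by $\mathrm{Op}(e_{\mathbf n})=T_{\mathbf n}$, where $e_{\mathbf n}=e^{2\pi i\mathbf n\cdot x}$ [13]. Take

$$F=e^{-iJ\,\mathrm{Op}(g)}F_M,\qquad L_\nu=\mathrm{Op}(\xi_\nu+i\eta_\nu).$$

Here $F_M^\dagger\mathrm{Op}(b)F_M=\mathrm{Op}(b\circ M)$ with $M\in SL(2,\mathbb Z)$, and $g,\xi_\nu,\eta_\nu$ are finitely many real trigonometric polynomials. I assume that the complex span of $1,\xi_\nu,\eta_\nu$ contains $e_{(1,0)}$ and $e_{(0,1)}$. Put $V_g=(4\pi)^{-1}(\partial_1g\,\partial_2-\partial_2g\,\partial_1)$. The map $f_0$ is $M$ followed by the time-one flow of $V_g$.

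**The classical propagator.** In both cases the damping has drift $v$ and diffusion generator $Q$ given by

$$v=\sum_\nu(\eta_\nu V_{\xi_\nu}-\xi_\nu V_{\eta_\nu}),\qquad Q=v+\frac1{2J}\sum_\nu(V_{\xi_\nu}^2+V_{\eta_\nu}^2).$$

For the top, $v$ gives $\dot x_3=-(1-x_3^2)$. If $\phi_t$ is the flow of $v$, the classical dissipative map is $f_\tau=\phi_\tau\circ f_0$. With diffusion, observables evolve by $Kb=(e^{\tau Q}b)\circ f_0$, and densities by the transpose $K^T$.

Let $\Delta\ge0$ be the Laplacian and $\mathcal G_s=e^{-s\Delta}$. Define

$$\varepsilon=J^{-1/22},\qquad r=\varepsilon J^{-1/2},\qquad \mathcal G=\mathcal G_{r^2},\qquad \mathcal P=\mathcal GK^T.\tag{2.2}$$

Thus $\mathcal P$ is a Markov operator. It is the classical propagator, coarse grained on an area much smaller than a Planck cell.

I use two standard facts. First, $\|\mathcal G_sb\|_{C^i}\le Cs^{-i/2}\|b\|_\infty$ for $s\le1$. Second, $e^{tQ}b=\mathbb E\,b\circ\Phi_t$ for a flow $\Phi_t$ of random smooth diffeomorphisms. For $t\le\tau_0$, every moment of $\sqrt J\,\mathrm{dist}_{C^i}(\Phi_t,\phi_t)$ is bounded uniformly in $J$. This follows from the moment bounds for derivatives of stochastic flows [14], with the noise amplitude treated as an extra coordinate.

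## III. Wigner function and Wigner propagator

On the sphere I use the covariant Weyl correspondence [15], which is regular at the poles. Let $p_\ell$ be the orthonormal polynomials, with positive leading coefficients, of the uniform probability on $\{-j,\dots,j\}$. Then $\mathrm{Op}$ is the rotation covariant map that sends the normalized zonal harmonic of degree $\ell<d$ to $p_\ell(J_3)$ and annihilates degrees $\ell\ge d$. It satisfies $\|\mathrm{Op}(b)\|_2\le\sqrt d\,\|b\|_{L^2}$.

In both geometries, the symbol of an operator and the Wigner function are defined by

$$\int b\;\mathrm{Sym}A=d^{-1}\mathrm{tr}\,(A\,\mathrm{Op}(b)),\qquad \rho_W=d\;\mathrm{Sym}\,\rho .$$

On the torus these are distributions. The roughness of a state is measured by

$$\Gamma(\rho)=\sum_{a=1}^3\|[J_a,\rho]\|_1\qquad\text{or}\qquad \Gamma(\rho)=J\sum_{\mathbf n=(1,0),(0,1)}\|[T_{\mathbf n},\rho]\|_1 .$$

Always $\Gamma\le CJ$, while a coherent state has $\Gamma\sim\sqrt J$.

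Let $w_{n,m}=\mathcal P^m\mathcal G\rho_W(n)$ be the Wigner function at time $n$, propagated classically through $m$ steps. The error of this propagation is

$$E(n,m)=\big\|\rho(n+m)-d^{-1}\mathrm{Op}(w_{n,m})\big\|_1+\sup_{\|a\|_{C^7}\le1}\Big|\mathrm{tr}\big(\mathrm{Op}(a)\rho(n+m)\big)-\int a\,w_{n,m}\Big| .$$

**Theorem.** *For the maps of Section II and all $0<\tau\le\tau_0$:*

*(i) Every invariant state satisfies, for all $m\geq0$,*

$$\Gamma(\rho_\infty)\le C\sqrt J,\qquad E(0,m)\le C(m+1)J^{-1/22}.\tag{3.1}$$

*(ii) For every initial state, every $N\ge C\ln J$ and every $m\le N$,*

$$\frac1N\sum_{n=N}^{2N-1}E(n,m)\le C(m+1)J^{-1/22}\Big(1+\frac{\ln J}{\tau N}\Big)^{1/2}.\tag{3.2}$$

Nothing is assumed about the classical dynamics, which may be regular, mixed or chaotic. The condition $\tau>0$ is essential: at $\tau=0$ a delocalized Floquet eigenstate is invariant and has $\Gamma\sim J$. The rest of this section is the proof.

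### A. Entropy production and smoothness

Let $\rho_t$, $0\le t\le\tau$, be the state during the damping step that starts from $F\rho(n)F^\dagger$. Suppose first that it has full rank, with eigenvalues $\lambda_i$. Full rank is preserved by the damping. In the eigenbasis, the entropy $S=-\mathrm{tr}\rho\ln\rho$ obeys

$$\dot S=J\sum_{\nu,i,l}|(L_\nu)_{il}|^2\,\lambda_l\ln(\lambda_l/\lambda_i).$$

From $\ln x\ge1-1/x$ at $x=\sqrt{\lambda_l/\lambda_i}$ we have

$$\lambda_l\ln(\lambda_l/\lambda_i)\ge(\sqrt{\lambda_l}-\sqrt{\lambda_i})^2+\lambda_l-\lambda_i .$$

Therefore

$$\dot S\ge J\sum_\nu\|[L_\nu,\sqrt{\rho_t}]\|_2^2+J\sum_\nu\mathrm{tr}\big(\rho_t[L_\nu^\dagger,L_\nu]\big).\tag{3.3}$$

The integrated inequality extends to all states by continuity. The last term is bounded, since $\|[L_\nu^\dagger,L_\nu]\|\le C/J$. Put

$$y_n^2=\frac{J^2}{\tau}\int_0^\tau\sum_\nu\|[L_\nu,\sqrt{\rho_t}]\|_2^2\,dt,\qquad \Sigma=\ln d-S(\rho(0))\le\ln d .$$

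The unitary steps conserve $S$, and $S\le\ln d$. Summing (3.3) gives

$$\sum_{n<N}y_n^2\le J\Big(\frac\Sigma\tau+CN\Big).\tag{3.4}$$

The term that grows with $N$ does not contain $\tau$. Since $\|[L,\rho]\|_1\le2\|[L,\sqrt\rho]\|_2$, the average of $J\|[L_\nu,\rho_t]\|_1$ over the step is at most $2y_n$.

I now turn this time average into a bound at integer times. There is $\vartheta<1$ such that

$$\Gamma(\rho(n))\le C\Big(\vartheta^n\,\Gamma(\rho(0))+\sum_{i<n}\vartheta^{n-1-i}y_i+1\Big).\tag{3.5}$$

The argument uses that channels contract the trace norm of arbitrary operators.

*Kicked top.* The noise is degenerate on the equator, so the missing direction must come from the kicks. Let $u(t)=\|[J_-,\rho_t]\|_1$ and $z_n=\|[J_3,F\rho(n)F^\dagger]\|_1$. Since $[J_3,\cdot\,]$ commutes with $\Lambda$, we have $\|[J_3,\rho_t]\|_1\le z_n$. The commutation relations give

$$[J_-,\Lambda\rho]-\Lambda[J_-,\rho]=J^{-1}\big(J_-[J_3,\rho]-[J_-,\rho]J_3-\{J_-,\rho\}\big).$$

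By Duhamel's formula,

$$u(\tau)\le u(t)+\int_t^\tau\big(u(t')+z_n+2\big)\,dt'.$$

Put $\delta=(1-|\cos\beta|)/2>0$ and average over $t$ in the final interval of length $\delta\tau/(1+\tau_0)$. This gives $u(\tau)\le Cy_n+\delta(z_n+2)$.

The torsion commutes with $J_3$, and the rotation turns $J_3$ into $J_3\cos\beta-J_1\sin\beta$. Hence

$$z_{n+1}\le|\cos\beta|\,z_n+u(\tau)\le(1-\delta)z_n+Cy_n+1 .$$

Together with $z_0\le\Gamma(\rho(0))$ and $\Gamma(\rho(n+1))\le z_n+2u(\tau)$, this proves (3.5).

*Torus.* By the spanning assumption, the average of $\Gamma(\rho_t)$ over the step is at most $Cy_n$. Let $\Theta$ be conjugation by $T_{(1,0)}$ or $T_{(0,1)}$. The generator $\Lambda'=\Theta\Lambda\Theta^{-1}$ has jump operators $L'_\nu=L_\nu+J^{-1}Z_\nu$, where $Z_\nu$ quantizes a trigonometric polynomial of bounded degree and coefficients.

Write $\mathcal D(L,Z)\rho=\frac12([L,\rho Z^\dagger]+[L\rho,Z^\dagger])$, so that $\Lambda=J\sum_\nu\mathcal D(L_\nu,L_\nu)$. Then

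$$\Lambda'-\Lambda=\sum_\nu\big(\mathcal D(Z_\nu,L'_\nu)+\mathcal D(L_\nu,Z_\nu)\big).$$

Expanding the commutators gives $J\|(\Lambda'-\Lambda)\rho\|_1\le C(\Gamma(\rho)+1)$. Since

$$\partial_t(\Theta\rho_t-\rho_t)=\Lambda'(\Theta\rho_t-\rho_t)+(\Lambda'-\Lambda)\rho_t ,$$

we obtain $\Gamma(\rho_\tau)\le\Gamma(\rho_t)+C\int_t^\tau(\Gamma(\rho_{t'})+1)dt'$. Averaging over $t$ yields $\Gamma(\rho(n+1))\le C(y_n+1)$, which implies (3.5).

Combining (3.4), (3.5) and the Cauchy–Schwarz inequality gives, for $0\le N_1\le N$ and $N\geq1$,

$$\sum_{n=N_1}^{N}\Gamma(\rho(n))\le C\vartheta^{N_1}\Gamma(\rho(0))+CN\sqrt J\Big(1+\frac{\Sigma}{\tau N}\Big)^{1/2}.\tag{3.6}$$

For an invariant state, divide by $N$ and let $N\to\infty$. The result is $\Gamma(\rho_\infty)\le C\sqrt J$.

### B. Norms of operators and symbols

Put $\kappa(s)=(Js)^{1/2}+(Js)^{-3/2}$. I claim that

$$\|\mathrm{Op}(\mathcal G_sb)\|\le C\kappa(s)\|b\|_\infty,\qquad \|\mathcal G_s\mathrm{Sym}A\|_\infty\le C\kappa(s)\|A\|,\tag{3.7}$$

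the first for all $s>0$ and the second for $s\ge d^{-2}$. The method is the convolution argument of [16].

*Sphere.* Let $\Pi_\ell$ project on harmonics of degree $\ell$, and let $\gamma_\ell=(1-\ell^2/d^2)_+^{1/2}$. We have the exact rules (compare [17])

$$i[J_a,\mathrm{Op}(b)]=\mathrm{Op}(V_ab),\qquad \frac1{2J}\{J_a,\mathrm{Op}(b)\}=\mathrm{Op}(S_ab),$$

$$S_a=\sum_{\ell\ge1}\gamma_\ell\big(\Pi_\ell\, x_a\Pi_{\ell-1}+\Pi_{\ell-1}x_a\Pi_\ell\big).$$

The first rule is covariance. For the second, the Wigner–Eckart theorem leaves one constant for each $\ell\to\ell,\ell\pm1$. The anti-automorphism $J_a\mapsto-J_a$ acts as $(-1)^\ell$ on degree $\ell$ and excludes $\ell\to\ell$. The other constants follow from the three-term recurrences, whose coefficients are $\ell/\sqrt{4\ell^2-1}$ for the zonal harmonics and $J\gamma_\ell\,\ell/\sqrt{4\ell^2-1}$ for the $p_\ell$.

For all $\ell$ we have $\gamma_\ell=1-\ell^2/2d^2+O(\ell^4/d^4)$, and neighbouring eigenvalues of $\Delta$ differ by $2\ell$. Hence

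$$S_a=x_a-\frac{[\Delta,[\Delta,x_a]]}{8d^2}+R_a,\qquad \|R_ab\|_{L^2}\le Cd^{-4}\|(1+\Delta)^2b\|_{L^2}.\tag{3.8}$$

The double commutator is a second order differential operator. Also $\|(S_a-x_a)b\|_{L^2}\le Cd^{-2}\|(1+\Delta)b\|_{L^2}$.

Let $H_s$ be the heat kernel centred at the north pole. Then $\Omega_s=d^{-1}\mathrm{Op}(H_s)$ is a function of $J_3$. If $\Omega_s(x)$ is its rotation to $x$, then

$$\mathrm{Op}(\mathcal G_sb)=d\int b(x)\,\Omega_s(x)\,dx,\qquad (\mathcal G_s\mathrm{Sym}A)(x)=\mathrm{tr}(A\,\Omega_s(x)).$$

By Schur's lemma, $d$ times the average of the rotated projector on any eigenvector of $J_3$ is the identity. So both norms in (3.7) are bounded by $\|\Omega_s\|_1$ times $\|b\|_\infty$ or $\|A\|$.

The eigenvalues of $J-J_3$ are $\frac12,\frac32,\dots$, so its inverse has bounded Hilbert–Schmidt norm. Therefore

$$\|\Omega_s\|_1\le C\|(J-J_3)\Omega_s\|_2\le C\sqrt J\,\|(1-S_3)H_s\|_{L^2}.$$

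Expansion in harmonics gives

$$\|H_s\|_\infty\le C(1+s^{-1}),\qquad \|(1+\Delta)H_s\|_{L^2}\le C(1+s^{-3/2}),$$

$$\int(1-x_3)^2H_s=\tfrac43-2e^{-2s}+\tfrac23e^{-6s}\le C\min(1,s^2).$$

Thus $\|(1-x_3)H_s\|_{L^2}\le C\sqrt s$, and $\|\Omega_s\|_1\le C\kappa(s)$.

*Torus.* Let $b^w$ be the Weyl operator of the periodic function $b$ on $L^2(\mathbb R)$, with $\hbar=1/2\pi d$. Its Bloch decomposition gives $\|b^w\|=\sup_{y}\|\mathrm{Op}(b(\cdot+y))\|$ [13].

Let $H_s$ now be the planar heat kernel. The operator $(2\pi\hbar H_s)^w$ has eigenvalues $(1-\lambda)\lambda^i$, $i\geq0$, with $\lambda=(4s-\hbar)/(4s+\hbar)$ [18]. Its trace norm is $\max(1,\hbar/4s)$. The same argument as on the sphere gives

$$\|(\mathcal G_sb)^w\|\le\max(1,\hbar/4s)\|b\|_\infty,\qquad \|\mathcal G_sb\|_\infty\le\max(1,\hbar/4s)\|b^w\|.\tag{3.9}$$

The first bound in (3.7) follows.

For $y'\in d^{-1}\mathbb Z^2$, let $\Theta_{y'}$ be the Weyl conjugation that shifts symbols by $y'$. Poisson summation, applied to $A=T_{\mathbf n}$, shows that

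$$\mathrm{Op}\big((\mathcal G_s\mathrm{Sym}A)(\cdot+y)\big)=d^{-2}\sum_{y'}H_s(y'-y)\,\Theta_{y'}A .\tag{3.10}$$

The weights have bounded sum when $sd^2\ge\frac12$. Using (3.10) and then (3.9), each with $s/2$, proves the second bound in (3.7).

In both geometries $b=\int_0^\infty te^{-t}\,\mathcal G_{t/J}(1+\Delta/J)^2b\,dt$. Inserting (3.7) gives the Calderón–Vaillancourt type bound

$$\|\mathrm{Op}(b)\|\le C\sum_{i\le4}J^{-i/2}\|b\|_{C^i}.\tag{3.11}$$

### C. One step of the map

Put $|b|_J=\sum_{i\le7}J^{-i/2}\|b\|_{C^i}$. I show that

$$\|P^\dagger\mathrm{Op}(b)-\mathrm{Op}(Kb)\|\le CJ^{-1/2}|b|_J .\tag{3.12}$$

The rotation and $F_M$ act exactly on symbols. For Hermitian $X$ write $D_X=iJ[X,\cdot\,]$ and $M_X=\frac12\{X,\cdot\,\}$. The remaining generators in the Heisenberg picture are $kM_{J_3/J}D_{J_3/J}$ for the torsion, $D_{\mathrm{Op}(g)}$ on the torus, and

$$\Lambda^\dagger=\sum_\nu\Big(\frac{D_{X_\nu}^2+D_{Y_\nu}^2}{2J}+M_{Y_\nu}D_{X_\nu}-M_{X_\nu}D_{Y_\nu}\Big),\qquad L_\nu=X_\nu+iY_\nu .$$

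Their classical counterparts are $kx_3V_3$, $V_g$ and $Q$.

On the sphere, (3.8) shows that the action of each generator on symbols differs from its counterpart by two terms. One is $J^{-2}$ times a third order differential operator, which by (3.11) contributes at most $CJ^{-1/2}|b|_J$. The other consists of terms $R_aV_{a'}b$. Estimated in Hilbert–Schmidt norm, these contribute at most $CJ^{-7/2}\|b\|_{C^5}\le CJ^{-1}|b|_J$.

On the torus, left and right multiplication of $\mathrm{Op}(b)$ by $T_{\mathbf n}$ replace $b$ by $e_{\mathbf n}\,b(\cdot\pm\mathbf n^\perp/2d)$, where $\mathbf n^\perp=(-n_2,n_1)$. So $D_X$ acts by central differences and $M_X$ by symmetric averages. By Taylor's formula the difference from the classical generator has $C^i$ norm at most $CJ^{-2}\|b\|_{C^{i+3}}$. By (3.11) it again contributes at most $CJ^{-1/2}|b|_J$.

The quantum evolutions contract the operator norm. Over bounded times, the classical ones increase $|\cdot|_J$ by at most a constant factor, by the flow estimate of Section II. Duhamel's formula now gives (3.12).

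Next I introduce the auxiliary noise. On the sphere let $G=\mathrm{Op}\,\mathcal G\,\mathrm{Sym}$, which is the average over rotations distributed by the heat kernel at time $r^2$. On the torus let $G$ be (3.10) at $s=r^2$, $y=0$, divided by the sum of the weights. This sum is $1+O(e^{-cr^2d^2})$, and $r^2d^2=4J^{10/11}$. In both cases $G$ is a self-dual channel that displaces by a mean distance $O(r)$. Hence

$$\|G\rho-\rho\|_1\le Cr\,\Gamma(\rho).\tag{3.13}$$

We also have

$$\|G\,\mathrm{Op}(b)-\mathrm{Op}(\mathcal Gb)\|\le CJ^{-1/2}|b|_J .\tag{3.14}$$

On the sphere the left side vanishes. On the torus the two Fourier multipliers differ by $O(e^{-cr^2d^2})$ for $|\mathbf n|\le d/2$ and by at most one otherwise. The latter frequencies contribute at most $\sum_{|\mathbf n|>d/2}|\hat b(\mathbf n)|\le CJ^{-2}\|b\|_{C^3}$.

### D. Many steps

Insert $G$ at every step of the true evolution. By telescoping,

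$$\rho(n+m)-(GP)^mG\rho(n)=\sum_{i=0}^m(GP)^{m-i}(1-G)\rho(n+i).\tag{3.15}$$

By (3.13) this has trace norm at most $Cr\sum_{i\le m}\Gamma(\rho(n+i))$.

For $\|A\|\le1$ put $b_0=\mathcal G\,\mathrm{Sym}A$ and $b_{i+1}=\mathcal GKb_i$. Then $GA=\mathrm{Op}(b_0)$, up to an exponentially small error on the torus. By (3.7), $\|\mathcal G_{r^2/2}\mathrm{Sym}A\|_\infty\le C\varepsilon^{-3}$.

Markov operators contract the supremum norm. Thus every $b_i$ is obtained by applying $\mathcal G_{r^2/2}$ to a function bounded by $C\varepsilon^{-3}$. It follows that $|b_i|_J\le C\varepsilon^{-10}$, *uniformly in $i$*. By (3.12) and (3.14), each step costs at most $CJ^{-1/2}\varepsilon^{-10}=C\varepsilon$, so

$$\|(GP^\dagger)^mGA-\mathrm{Op}(b_m)\|\le C(m+1)\varepsilon .$$

Transposition gives

$$\mathrm{tr}\big(\rho(n)\mathrm{Op}(b_m)\big)=\int w_{n,m}\,\mathrm{Sym}A=d^{-1}\mathrm{tr}\big(A\,\mathrm{Op}(w_{n,m})\big).$$

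The supremum over $A$ bounds the first term of $E$. The second term is treated in the same way, with $A=\mathrm{Op}(a)$ and $b_0=\mathcal Ga$, using (3.14) at the start. Altogether,

$$E(n,m)\le C\varepsilon\sum_{i=0}^m\Big(1+\frac{\Gamma(\rho(n+i))}{\sqrt J}\Big).\tag{3.16}$$

Part (i) follows from $\Gamma(\rho_\infty)\le C\sqrt J$. Part (ii) follows from (3.6), applied to the times from $N$ to $3N$, with $N$ large enough that $\vartheta^NJ\le1$. This proves the theorem. ∎

Dropping the diffusion from $Q$ adds at most $C\tau J^{-1}\sum_{i\le4}J^{-i/2}\|b\|_{C^{i+2}}\le C\tau|b|_J$ to (3.12). For $\tau\le J^{-1/2}$, the theorem therefore also holds with $K^T$ replaced by the bare Frobenius–Perron operator of $f_\tau$, as in [1].

## IV. Consequences

The Wigner function drops out of the formulae when the classical chain mixes. Suppose that $\mathcal P$ has a stationary probability density $p$, and that for some $m_J$

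$$\|\mathcal P^{m_J-1}w-p\|_{L^1}\le J^{-1}\|w\|_{L^1}\quad\text{whenever }\int w=1 .\tag{4.1}$$

The duals of (3.7) are $\|\mathcal G\rho_W\|_{L^1}\le C\varepsilon^{-3}$ and $\|d^{-1}\mathrm{Op}(\mathcal Gw)\|_1\le C\varepsilon^{-3}\|w\|_{L^1}$. With $\rho_{cl}=d^{-1}\mathrm{Op}(p)$ they give

$$\|\rho(n+m_J)-\rho_{cl}\|_1\le E(n,m_J)+C\varepsilon,\qquad \|\rho_\infty-\rho_{cl}\|_1\le Cm_J\,\varepsilon .\tag{4.2}$$

This holds for the top as well as for the torus.

For the rest of this section I take a torus map whose $f_0$ is Anosov, for instance with $M$ hyperbolic and $g$ small. I also take $\tau_0$ small but independent of $J$. Then $f_\tau$ is Anosov and has an SRB measure $\mu_\tau$. I first verify (4.1) with $m_J\le C\ln J$.

The classical input is the spectral stability theorem of Gouëzel and Liverani [19, Sections 2–4]. It provides a $C^4$ neighbourhood $\mathcal U$ of $f_0$, a number $\theta<1$, and a Banach space $\mathcal B$. The inclusions $C^3\subset\mathcal B\subset(C^3)^*$ are continuous, and multiplication by $C^3$ functions is bounded on $\mathcal B$. Every probability average $\mathcal L$ of Frobenius–Perron operators of maps in $\mathcal U$ has a stationary probability $\mu_{\mathcal L}$ with

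$$\|\mu_{\mathcal L}\|_{\mathcal B}\le C,\qquad \Big\|\mathcal L^nw-\mu_{\mathcal L}\int w\Big\|_{\mathcal B}\le C\theta^n\|w\|_{\mathcal B},\tag{4.3}$$

uniformly in $\mathcal L$. For the single map $f_\tau$ one has $\mu_{\mathcal L}=\mu_\tau$.

The operator $\mathcal P$ averages over the maps $\Phi_\tau\circ f_0$ followed by a Gaussian translation of size $r$. Such a map lies outside $\mathcal U$ with probability $O(J^{-2})$. Conditioning on $\mathcal U$ therefore changes $\mathcal P^m$ by $O(mJ^{-2})$ on $L^1$.

Moreover $\mathcal P:L^1\to C^3$ has norm at most $Cr^{-5}$, and $\mathcal P^T:L^\infty\to C^3$ has norm at most $Cr^{-3}$. Applying (4.3) to the middle $m$ factors gives, for $\int w=0$,

$$\|\mathcal P^{m+2}w\|_{L^1}\le C(r^{-8}\theta^m+mJ^{-2})\|w\|_{L^1}.$$

This proves (4.1) with $m_J=\lceil C\ln J\rceil$.

I also need the comparison

$$\Big|\int a\,\mathcal P^n1-\int a\circ f_\tau^n\Big|\le CJ^{-c}\|a\|_{C^3},\qquad n\le m_J .\tag{4.4}$$

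Noisy and noiseless orbits are at mean distance at most $Ce^{Cn}J^{-1/2}$. This settles $n\le n_*=\lfloor c'\ln J\rfloor$ for small $c'$. Beyond $n_*$, each integral changes by at most $C(\theta^{n_*}+m_JJ^{-2})\|a\|_{C^3}$, by (4.3).

### A. Spectral properties

*The invariant state is unique, and all other eigenvalues of $P$ satisfy*

$$|\lambda|\le\exp\big(-c\min(1,\tau J^{1/22})\big).\tag{4.5}$$

Choose $N=\lceil C(1+\varepsilon/\tau)\ln J\rceil\ge m_J$ in (3.2). For each initial state there is then an $n<2N$ with $E(n,m_J)\le C\sqrt\varepsilon\ln J$. Fix any invariant state $\rho_\infty$. By (4.2) and contraction of the trace norm,

$$\|\rho(n)-\rho_\infty\|_1\le J^{-1/45}\quad\text{for all }n\ge3N\text{ and all initial states}.\tag{4.6}$$

A traceless Hermitian operator is a multiple of the difference of two orthogonal states. So $P^{3N}$ contracts such operators by the factor $J^{-1/45}$. This gives uniqueness and (4.5). Weakly damped maps thus relax faster than the bare rate $\tau$ by a power of $J$.

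### B. Expectation values

*Uniformly for $0<\tau\le\tau_0$,*

$$\big|\mathrm{tr}(\rho_\infty\mathrm{Op}(a))-\mu_\tau(a)\big|\le CJ^{-c}\|a\|_{C^7}.\tag{4.7}$$

Indeed, (3.1) and (4.1) replace the trace by $\int a\,\mathcal P^{m_J}1$. Then (4.4) and (4.3) replace this integral by $\mu_\tau(a)$. By (4.6), the same formula holds for any initial state at all times $n\ge3N$.

At $\tau=0$ the statement is false, because cat maps have scarred eigenstates [20]. Any nonzero damping of the present kind removes these scars from the invariant state.

### C. The invariant state

It remains to ask how much damping makes the invariant state differ from $1/d$. Let $\chi=\mathrm{div}\,v$ and $\sigma^2=\sum_{n\in\mathbb Z}\int\chi\cdot\chi\circ f_0^n$. *Then*

$$\|\rho_\infty-1/d\|_1\le C\tau\sqrt{\ln J}+CJ^{-c}.\tag{4.8}$$

*If $\sigma^2>0$, then for small enough $\tau_0$,*

$$\|\rho_\infty-1/d\|_1\to2\quad\text{whenever }\tau^2\ln J\to\infty .\tag{4.9}$$

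For an example, take $g=0$ and the two jump symbols $\sin2\pi x_1+i\sin2\pi x_2$ and $\cos2\pi x_1+i\cos2\pi x_2$. Then $\chi=2\pi\cos2\pi(x_1-x_2)$ and $\sigma^2=2\pi^2$.

Let $\mathcal L$ be the Frobenius–Perron operator of $f_\tau$. Both proofs use the identity

$$\int a\circ f_\tau^n-\int a=\sum_{i<n}\int(a\circ f_\tau^i)\,(\mathcal L1-1).\tag{4.10}$$

The function $\mathcal L1-1=-\tau\chi+O(\tau^2)$ has mean zero. By (4.3), the $i$th term is at most $C\tau\theta^i\|a\|_{C^3}$.

*Proof of (4.8).* Start from $\rho(0)=1/d$. Then $\Gamma(\rho(0))=\Sigma=0$, and $\mathcal G\rho_W(0)=1$ up to an exponentially small error. By (3.6) and (3.16), $E(0,n)\le C\varepsilon\ln J$ for $n\le m_J$. With (4.4) and (4.10) this gives

$$\mathrm{tr}(\rho(n)\mathrm{Op}(a))=\int a+O\big((\tau+J^{-c})\|a\|_{C^7}\big).$$

The expansion in Section III C gives $J\sum_\nu[L_\nu^\dagger,L_\nu]=\mathrm{Op}(\chi)+O(J^{-1/2})$. By (3.12), with $t$ in place of $\tau$, the last term of (3.3) is the expectation of $\mathrm{Op}(\chi\circ\phi_t\circ f_0)$ in $\rho(n)$, up to $O(J^{-1/2})$. Since $\int\chi=0$, it is $O(\tau+J^{-c})$. Hence

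$$\ln d-S(\rho(m_J))\le Cm_J\,\tau(\tau+J^{-c}).$$

Pinsker's inequality $\|\rho-1/d\|_1^2\le2(\ln d-S(\rho))$ gives (4.8) for $\rho(m_J)$. By (4.2), this state is within $C\varepsilon\ln J$ of $\rho_\infty$. ∎

*Proof of (4.9).* Put $\varphi=\ln\det Df_\tau=\tau\chi\circ f_0+O(\tau^2)$. From $\int e^\varphi=1$ we get $\int\varphi=-\frac12\tau^2\int\chi^2+O(\tau^3)$. Equation (4.10) with $n\to\infty$ and dominated convergence give

$$\omega:=-\mu_\tau(\varphi)=\tfrac12\sigma^2\tau^2+o(\tau^2)\ge c\tau^2 .$$

Let $T=\lfloor c'\ln J\rfloor$ and $X=\ln\mathcal L^T1=-\sum_{n=1}^T\varphi\circ f_\tau^{-n}$. Under $\mu_\tau$, the function $X$ has mean $T\omega$ and, by (4.3), variance at most $CT\tau^2$. Under the area measure, $\int e^X=1$.

Choose a smooth increasing $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Put $a=\psi(X-T\omega/2)$. Since $T\omega\to\infty$, Chebyshev's inequality gives $\mu_\tau(a)\to1$, and Markov's inequality gives $\int a\le e^{-T\omega/2}\to0$.

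We have $\|a\|_{C^7}\le Ce^{CT}$. For small $c'$, (4.7) thus gives $\mathrm{tr}(\rho_\infty\mathrm{Op}(a))\to1$, while $d^{-1}\mathrm{tr}\,\mathrm{Op}(a)=\sum_{\mathbf l}\hat a(d\mathbf l)\to0$. Finally, (3.9) at $s=\hbar/4$ and (3.11) give

$$\|\mathrm{Op}(2a-1)\|\le1+CJ^{-1}\|a\|_{C^6}=1+o(1).$$

Testing $\rho_\infty-1/d$ against this operator proves (4.9). ∎

As $\tau\to0$ at fixed $J$, any limit of $\rho_\infty$ commutes with $F$, and its eigenvalues are the occupations of Floquet states. By (4.8) they are uniform up to $CJ^{-c}$ in total variation. This is a rigorous counterpart, for the present bath, of the observation in [9].

### D. Correlation functions

*For fixed smooth $a,b$, all $N\le c\ln J$ and all $0<\tau\le\tau_0$,*

$$\mathrm{tr}\big(\mathrm{Op}(b)\,P^N(\mathrm{Op}(a)\rho_\infty)\big)=\mu_\tau\big(a\cdot b\circ f_\tau^N\big)+O(J^{-c}).\tag{4.11}$$

Iterating (3.12), with the diffusion dropped, gives

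$$P^{\dagger N}\mathrm{Op}(b)=\mathrm{Op}(b\circ f_\tau^N)+O(e^{CN}J^{-1/2}).$$

The product rule for the $T_{\mathbf n}$ gives

$$\|\mathrm{Op}(b')\mathrm{Op}(a)-\mathrm{Op}(ab')\|\le CJ^{-1}\|a\|_{C^3}\|b'\|_{C^3}.$$

Apply (4.7) to $a\cdot b\circ f_\tau^N$. The total error is $O(e^{CN}J^{-c})$, which proves (4.11).

Some restriction on $N$ is unavoidable when $\tau$ has no lower bound. For $g=0$, a power of $F$ is a multiple of the identity. As $\tau\to0$ the quantum correlation function then revives, whereas the classical one decays.

## V. Conclusions

For the dissipative kicked top with $\sin\beta\ne0$, and for the torus maps of Section II, the smoothness assumed in [1] holds automatically in the invariant state, on the scale $J^{-1/2}$. The Wigner propagator is classical on that state for $m\ll J^{1/22}$ steps, and on any state at most late times. These statements are uniform in the damping. They hold below both the threshold $\tau\sim J^{-1/3}$ of [2,6] and the threshold $\tau\sim1/J$ of [1]. For Anosov maps they identify the classical limit of the invariant state as the SRB measure. They also locate the departure of that state from infinite temperature at $\tau\sim(\ln J)^{-1/2}$.

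I do not claim that the exponent $1/22$ is optimal. The theorem is unconditional for the kicked top, but I have verified the classical mixing property (4.1) only for Anosov maps. Without mixing, the formulae remain hybrid ones, in which a possibly negative Wigner function is propagated classically.

## References

[1] D. Braun, *Dissipative chaotic quantum maps: expectation values, correlation functions and the invariant state*, arXiv:chao-dyn/9910009.

[2] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2306.13717 and arXiv:2307.05326.

[3] J. Galkowski, Z. Huang and M. Zworski, arXiv:2403.09345.

[4] Z. Li, arXiv:2408.16953.

[5] H. F. Smith, arXiv:2601.04489.

[6] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2512.17623.

[7] S. Nonnenmacher, arXiv:nlin/0301014.

[8] A. Fannjiang, S. Nonnenmacher and L. Wołowski, arXiv:math-ph/0406055.

[9] R. Ketzmerick and W. Wustmann, arXiv:1005.0757.

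[10] F. Benatti and H. Narnhofer, Lett. Math. Phys. **15**, 325 (1988).

[11] F. Toscano, G. M. Bosyk, S. Zozor and M. Portesi, arXiv:2108.00087.

[12] V. I. Bogachev and M. Röckner, J. Funct. Anal. **133**, 168 (1995).

[13] A. Bouzouina and S. De Bièvre, Commun. Math. Phys. **178**, 83 (1996).

[14] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990), Chapter 4.

[15] J. C. Várilly and J. M. Gracia-Bondía, Ann. Phys. **190**, 107 (1989).

[16] R. Werner, J. Math. Phys. **25**, 1404 (1984).

[17] A. B. Klimov and P. Espinoza, J. Phys. A **35**, 8435 (2002).

[18] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1857 (1969).

[19] S. Gouëzel and C. Liverani, Ergodic Theory Dynam. Systems **26**, 189 (2006); arXiv:math/0405278.

[20] F. Faure, S. Nonnenmacher and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003).
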